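\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Generalized Representation Stability and the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ramos's theorem that an $\FI_d$-module in characteristic 0 is finitely generated exactly when it is representation stable in a generalized sense. The proof uses only Young symmetrizers, the pigeonhole principle, and the Hilbert basis theorem. It also yields a uniform stable range, and shows that multiplicities are eventually polynomial when the first $r \leq d$ rows of a partition are lengthened.
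\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d \geq 1$ and a field $k$ of characteristic 0. A morphism in the category $\FI_d$ is an injection of finite sets in which every point outside the image has been given one of $d$ colors. An \textbf{$\FI_d$-module} is a functor $V$ from this category to $k$-vector spaces. Its value $V_n$ on $[n] = \{1,\ldots,n\}$ is a representation of the symmetric group $\Sn_n$. For each color $i$ there is a map $\phi_n^i:V_n \to V_{n+1}$, induced by the inclusion $[n] \subset [n+1]$ with the new point colored $i$.

For $d = 1$, Church, Ellenberg, and Farb \cite[Theorem 1.13]{CEF} showed that finite generation of $V$ amounts to representation stability in the sense of \cite{CF}. Ramos \cite{R} found a version of their theorem for every $d$. Given a partition $\lambda$ and integers $n_1 \geq \ldots \geq n_d \geq |\lambda| + \lambda_1$, put
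\[
\lambda[n_1,\ldots,n_d] := (n_1 - |\lambda|,\ldots,n_d - |\lambda|,\lambda_1,\lambda_2,\ldots).
\]
For any partition $\mu$, let $c_\mu(V)$ be the multiplicity of the irreducible representation $S^\mu$ in $V_{|\mu|}$. Our purpose is to reprove the following.

\begin{thmab}[\cite{R}]\label{A}
An $\FI_d$-module $V$ is finitely generated if and only if every $V_n$ is finite dimensional and the following conditions hold:
\begin{enumerate}
\item $\bigcap_i \ker \phi_n^i = 0$ for $n \gg 0$;\label{inj}
\item $\sum_i \phi_n^i(V_n)$ generates the $k[\Sn_{n+1}]$-module $V_{n+1}$ for $n \gg 0$;\label{surj}
\item for every partition $\lambda$ and all $n_1 \geq \ldots \geq n_d \geq |\lambda| + \lambda_1$, the multiplicity $c_{\lambda[n_1+l,\ldots,n_d+l]}(V)$ is constant for $l \gg 0$.\label{mult}
\end{enumerate}
\end{thmab}

The main difficulty is condition (\ref{mult}). Ramos checks it for free modules by Pieri's rule, and for modules of growth $o(d^n)$ by estimates with the hook length formula. He then uses the fact that these two classes generate the Grothendieck group, which comes from the structure theory of Sam and Snowden \cite{SS3}. Condition (\ref{inj}) is deduced from the Noetherian property of $\FI_d$-modules \cite{S,SS2}.

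We treat all modules at once, by proving an inequality. If $V$ is generated in degree $\leq m$, then
\begin{equation}\label{ineq}
c_{\mu + (1^d)}(V) \leq c_\mu(V) \qquad \text{whenever } \mu_d \geq m.
\end{equation}
Condition (\ref{mult}) follows because a non-increasing sequence of non-negative integers is eventually constant. The reason for (\ref{ineq}) is that the diagram of $\mu + (1^d)$ has more than $m$ columns of height at least $d$, so a generator placed in the diagram misses one of them. That column is then filled with colors. It survives antisymmetrization only if it contains each color exactly once, and in that case it factors out as a fixed $d \times d$ determinant. Applied to the other columns, the same argument proves the Noetherian property. We therefore assume no result about $\FI_d$-modules.

One could also reach Theorem \ref{A} through Schur--Weyl duality and invariant theory, using either finite generation of invariants of a maximal unipotent subgroup (see \cite[Theorem 3.28]{P}) or the Borel--Weil argument that Sam and Snowden apply to Kronecker coefficients in \cite{SS1}. That is the approach closest to ours. In the present proof, the choice of a missed column takes the place of those theorems, and it comes with an explicit bound.

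Two refinements require only a few more lines.

\begin{thmab}\label{B}
Let $V$ be a finitely generated $\FI_d$-module, and let $\mu$ be a partition.
\begin{enumerate}
\item For $1 \leq r \leq d$, the function $l \mapsto c_{\mu + (l^r)}(V)$ agrees for $l \gg 0$ with a polynomial in $\Q[l]$ of degree at most $r(d-r)$.
\item If $V$ is presented in degree $\leq m$ and $\mu_d \geq m$, then $c_{\mu + (1^d)}(V) = c_\mu(V)$.
\end{enumerate}
\end{thmab}

The case $r = 1$ of the first part is the second main theorem of \cite{R}, where general $r$ is left as a question. The number $r(d-r)$ is the dimension of a Grassmannian; Sam and Snowden have related multiplicities of this kind to Hilbert polynomials on Grassmannians by means of their structure theory \cite[Lemma 3.3]{SS4}. The second part says that the multiplicity in condition (\ref{mult}) is constant as soon as $n_d + l \geq |\lambda| + m$.

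\section*{Acknowledgments}

Several ingredients are borrowed. Coinvariants were made into a module over a polynomial ring in \cite[Section 3.1]{CEF}, and in \cite[Section 3.4]{R} for general $d$. Our $\Phi(V)$ is the many-row form of that construction, and is a concrete model of the Schur--Weyl dual of $V$ studied in \cite{S,SS3}. Viewing multiplicities as the Hilbert function of a module is the idea of \cite{SS1}, and appears also in \cite{P}. The Noetherian property in characteristic 0 is due to Snowden \cite[Theorem 2.3]{S}, as is the plan of bounding the number of rows and then applying the Hilbert basis theorem. We pass from it to condition (\ref{inj}), and handle condition (\ref{surj}), as in \cite{R}. Finally, pigeonhole arguments with alternating sets are standard in the theory of polynomial identities \cite{GZ}. In that subject, stability along the first row has also been deduced from monotonicity; see \cite{CV}, which follows work of Gordienko.

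\section{Basic Definitions and Notation}

\subsection{Young Symmetrizers}

\begin{definition}
A \textbf{composition} is a sequence $\alpha = (\alpha_1,\alpha_2,\ldots)$ of non-negative integers with finite sum $|\alpha|$. It is a \textbf{partition} if it is non-increasing. Compositions are added entrywise, and $(l^r)$ denotes $r$ copies of $l$ followed by zeros. The \textbf{diagram} of $\alpha$ is the finite set
\[
D_\alpha := \{(i,j) : i \geq 1,\ 1 \leq j \leq \alpha_i\},
\]
where the box $(i,j)$ lies in row $i$ and column $j$. The \textbf{height} of a column is its number of boxes. Let $R_\alpha$ be the group of permutations of $D_\alpha$ preserving each row. For a partition $\mu$, let $C_\mu$ be the group of permutations of $D_\mu$ preserving each column, and set
\[
a_\mu := \sum_{\sigma \in R_\mu} \sigma, \qquad b_\mu := \sum_{\sigma \in C_\mu} \sgn(\sigma)\sigma.
\]
\end{definition}

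Numbering the boxes identifies the permutation group of $D_\mu$ with $\Sn_n$, where $n = |\mu|$. We need only the classical construction of the irreducible representations, which is defined over $\Q$.

\begin{theorem}[{\cite[Theorem 4.3]{FH}}]\label{young}
The element $a_\mu b_\mu$ is a nonzero scalar multiple of an idempotent. The modules $S^\mu := k[\Sn_n]a_\mu b_\mu$, for $|\mu| = n$, are absolutely irreducible and list each irreducible representation of $\Sn_n$ exactly once.
\end{theorem}

For a representation $W$ of $\Sn_n$, it follows that $a_\mu b_\mu W \cong \Hom_{\Sn_n}(S^\mu,W)$. In characteristic 0, multiplication by $a_\mu$ identifies the space of coinvariants $W_{R_\mu}$ with $a_\mu W$. Hence
\begin{equation}\label{count}
\dim_k\big(\text{image of $b_\mu W$ in $W_{R_\mu}$}\big) = \text{multiplicity of $S^\mu$ in $W$}.
\end{equation}
Recall also that taking coinvariants of a finite group is exact in characteristic 0.

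\subsection{$\FI_d$-Modules}

\begin{definition}
The objects of $\FI_d$ are the finite sets. A morphism $(f,g):S \to T$ consists of an injection $f:S \to T$ and a coloring $g:T \setminus f(S) \to [d]$. To form $(f,g) \circ (f',g')$, compose the injections, keep the colors $g$, and transport the colors $g'$ along $f$. An \textbf{$\FI_d$-module} is a functor $V$ from $\FI_d$ to $k$-vector spaces, and $(f,g)_*$ stands for $V(f,g)$.
\end{definition}

Restricting to the objects $[n]$ gives an equivalent category; we allow all finite sets so that $V$ can be evaluated on diagrams. Note that if $\iota:T' \to T$ is an injection whose image contains $f(S)$, then
\begin{equation}\label{factor}
(f,g) = \big(\iota,\ g|_{T \setminus \iota(T')}\big) \circ \big(\iota^{-1} f,\ g\iota\big).
\end{equation}

\begin{definition}
A module $V$ is \textbf{generated in degree $\leq m$} if every $V(T)$ is spanned by the elements $(f,g)_*v$ with $s \leq m$, $v \in V_s$, and $(f,g):[s] \to T$. It is \textbf{finitely generated} if finitely many elements $v$ suffice. As all Hom sets are finite, this is the same as being generated in degree $\leq m$ for some $m$, with every $V_n$ finite dimensional.
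\end{definition}

\section{Representation Stability and Determinants}

\subsection{Row Coinvariants}

Let $A := k[x_{i,t} : i \geq 1,\ t \in [d]]$, with one variable for each row $i$ and color $t$. For an $\FI_d$-module $V$, set
\[
\Phi(V) := \bigoplus_{\alpha} V(D_\alpha)_{R_\alpha},
\]
the sum being over all compositions, and write $\ol{v}$ for the class of $v \in V(D_\alpha)$. We let $x_{i,t}$ act on $\Phi(V)$ by adding a box of color $t$ to row $i$.

To be precise, suppose that $(f,g):D_\alpha \to D_\beta$ keeps every box in its row. Its \textbf{monomial} is the product $x$ of the variables $x_{i,g(i,j)}$ over the colored boxes $(i,j)$, and we define
\begin{equation}\label{action}
x \cdot \ol{v} := \ol{(f,g)_*v}.
\end{equation}
For a given $\alpha$, every monomial arises in this way. It determines $\beta$, and it determines $(f,g)$ up to composition with an element of $R_\beta$. Precomposing with an element of $R_\alpha$ does not change the monomial. Thus (\ref{action}) is well defined. Monomials multiply under composition, so $\Phi(V)$ is an $A$-module. If $U \subseteq V$ is a submodule, then $\Phi(U)$ is an $A$-submodule of $\Phi(V)$ by exactness.

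\begin{definition}
The \textbf{multiplicity space} of a partition $\mu$ is
\[
H_\mu(V) := \big\{\ol{b_\mu v} : v \in V(D_\mu)\big\} \subseteq \Phi(V).
\]
We put $H(V) := \bigoplus_\mu H_\mu(V)$.
\end{definition}

By (\ref{count}), $\dim_k H_\mu(V) = c_\mu(V)$.

\subsection{Removing a Column}

For a coloring $g:[r] \to [d]$, let
\[
\Delta_g := \det\big(x_{i,g(j)}\big)_{1 \leq i,j \leq r} \in A,
\]
and let $L_r$ be the span of these determinants. A repeated color makes $\Delta_g$ vanish, so
\begin{equation}\label{top}
L_r = 0 \text{ for } r > d, \qquad L_d = k\Delta, \text{ where } \Delta := \det(x_{i,j})_{1 \leq i,j \leq d}.
\end{equation}

Let $\Gamma$ be a column of height $r \geq 1$ in the diagram of a partition $\mu$, and number its boxes $1,\ldots,r$ from the top. Deleting $\Gamma$ and sliding the later columns one step to the left produces the diagram of $\nu := \mu - (1^r)$. This gives an injection $\iota:D_\nu \to D_\mu$ with image $D_\mu \setminus \Gamma$, which keeps every box in its row and carries columns to columns.

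\begin{lemma}\label{det}
For every coloring $g$ of $\Gamma$ and every $w \in V(D_\nu)$,
\[
\ol{b_\mu (\iota,g)_* w} = \Delta_g \cdot \ol{b_\nu w}.
\]
\end{lemma}

\begin{proof}
Use $\iota$ to write $C_\mu = \Sn_r \times C_\nu$, with $\Sn_r$ permuting $\Gamma$. An element $(\sigma,\tau)$ of this group satisfies $(\sigma,\tau) \circ (\iota,g) = (\iota,g\sigma^{-1}) \circ \tau$. Summing with signs and applying (\ref{action}), we get
\[
\ol{b_\mu (\iota,g)_* w} = \sum_{\sigma \in \Sn_r} \sgn(\sigma)\, \ol{(\iota,g\sigma^{-1})_* b_\nu w} = \Big(\sum_{\sigma \in \Sn_r} \sgn(\sigma) \prod_{i=1}^r x_{i,g(\sigma^{-1}(i))}\Big) \cdot \ol{b_\nu w}.
\]
The sum in parentheses is $\Delta_g$.
\end{proof}

For any partition $\nu$, the diagram of $\nu + (1^r)$ has a column of height $r$. The lemma therefore shows that
\begin{equation}\label{closed}
L_r \cdot H_\nu(V) \subseteq H_{\nu + (1^r)}(V).
\end{equation}
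The pigeonhole principle provides a converse.

\begin{proposition}\label{key}
Let $V$ be generated in degree $\leq m$, and let $\mu$ be a partition.
\begin{enumerate}
\item[(a)] If $r_0,\ldots,r_m \geq 1$ are the heights of $m+1$ distinct columns of $\mu$, then
\[
H_\mu(V) = \sum_{j=0}^m L_{r_j} \cdot H_{\mu - (1^{r_j})}(V).
\]
\item[(b)] If $\mu$ has more than $m+d$ rows, then $H_\mu(V) = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $H_\mu(V)$ is spanned by classes $\ol{b_\mu (f,g)_* v}$ in which the image of $f$ has at most $m$ boxes. Fix such a class.

(a) The image of $f$ misses one of the chosen columns, say $\Gamma$, of height $r_j$. Put $\nu = \mu - (1^{r_j})$. By (\ref{factor}), we have $(f,g)_*v = (\iota,g|_\Gamma)_*w$ for some $w \in V(D_\nu)$. Lemma \ref{det} now places our class in $L_{r_j} \cdot H_\nu(V)$. The reverse inclusion is (\ref{closed}).

(b) More than $d$ boxes of the first column are colored, so two of them have the same color. Their transposition $\tau$ satisfies $\tau \circ (f,g) = (f,g)$ and $b_\mu \tau = -b_\mu$. Hence $b_\mu (f,g)_* v = 0$.
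\end{proof}

\begin{corollary}\label{onto}
If $V$ is generated in degree $\leq m$ and $\mu_d \geq m$, then $H_{\mu + (1^d)}(V) = \Delta \cdot H_\mu(V)$. In particular, the inequality \eqref{ineq} holds.
\end{corollary}

\begin{proof}
Apply Proposition \ref{key}(a) to the first $m+1$ columns of $\mu + (1^d)$. All have height at least $d$, so by (\ref{top}) each term of the sum is either $0$ or $\Delta \cdot H_\mu(V)$. The reverse inclusion is again (\ref{closed}).
\end{proof}

\begin{corollary}\label{noeth}
Every submodule of a finitely generated $\FI_d$-module $V$ is finitely generated.
\end{corollary}

\begin{proof}
Let $B \subseteq A$ be the subalgebra generated by the finite dimensional spaces $L_1,\ldots,L_d$. It is Noetherian by the Hilbert basis theorem, and $H(V)$ is a $B$-module by (\ref{closed}). Suppose that $V$ is generated in degree $\leq m$. By Proposition \ref{key} and induction on $|\mu|$, the module $H(V)$ is generated by those $H_\mu(V)$ for which $\mu$ has at most $m$ columns and at most $m+d$ rows. It is therefore a Noetherian $B$-module.

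If $U \subsetneq U'$ are submodules of $V$, then $c_\mu(U) < c_\mu(U')$ for some $\mu$, so that $H(U) \subsetneq H(U')$ inside $H(V)$. Thus the submodules of $V$ satisfy the ascending chain condition.
\end{proof}

\subsection{The Proof of Theorem \ref{A}}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that every $V_n$ is finite dimensional and that (\ref{surj}) holds for $n \geq m$. Induction on $n$ shows that $V$ is generated in degree $\leq m$, so $V$ is finitely generated.

Now let $V$ be finitely generated, in degree $\leq m$. Every $V_n$ is then finite dimensional, and we check the three conditions in turn.

\emph{Condition (\ref{inj}).} Let $K(S) \subseteq V(S)$ consist of the elements killed by every morphism from $S$ to a strictly larger set. These spaces form a submodule $K$ of $V$. Any morphism from $[n]$ to a larger set factors through the inclusion $[n] \subset [n+1]$ with some color, so $K_n = \bigcap_i \ker \phi_n^i$. By Corollary \ref{noeth}, $K$ is finitely generated. By its definition, it then vanishes above the degrees of its generators.

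\emph{Condition (\ref{surj}).} If $s \leq m \leq n$, then a morphism $[s] \to [n+1]$ misses some point, which a permutation moves to $n+1$. By (\ref{factor}), the image of $V_s$ under this morphism lies in an $\Sn_{n+1}$-translate of some $\phi_n^i(V_n)$. These images span $V_{n+1}$.

\emph{Condition (\ref{mult}).} Put $\mu = \lambda[n_1,\ldots,n_d]$, so that $\lambda[n_1+l,\ldots,n_d+l] = \mu + (l^d)$. By Corollary \ref{onto}, the non-negative integers $c_{\mu + (l^d)}(V)$ are non-increasing for $l \geq m$. They are therefore eventually constant.
\end{proof}

\subsection{The Proof of Theorem \ref{B}}

Nothing in this subsection is needed for Theorem \ref{A}.

\begin{definition}
The \textbf{free module} $M(s)$ is given by $M(s)(T) := k[\Hom_{\FI_d}([s],T)]$. A finitely generated module $V$ is \textbf{presented in degree $\leq m$} if $V \cong F/N$, where $F$ is a finite direct sum of modules $M(s)$ with $s \leq m$, and $N$ is generated in degree $\leq m$.
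\end{definition}

By Corollary \ref{noeth}, such an $m$ always exists. We will also use Hilbert's theorem \cite[Theorem 4.1.3]{BH}: if a commutative graded $k$-algebra of Krull dimension $e$ is generated by finitely many elements of degree 1, then the Hilbert function of any finitely generated graded module over it is eventually a polynomial of degree at most $e-1$.

\begin{proof}[Proof of Theorem \ref{B}]
For the first part, let $B_r \subseteq A$ be the subalgebra generated by $L_r$, graded so that $L_r$ has degree 1. The space $L_r$ is spanned by the maximal minors of a generic $r \times d$ matrix. Thus $B_r$ is the homogeneous coordinate ring of the Grassmannian of $r$-planes in $k^d$, and has Krull dimension $r(d-r)+1$. By (\ref{closed}), the spaces $E_l := H_{\mu + (l^r)}(V)$, for $l \geq 0$, form a graded $B_r$-module $E$. Suppose that $V$ is generated in degree $\leq m$. When $l > m$, the partition $\mu + (l^r)$ has at least $m+1$ columns of height $r$, so $E_l = L_r \cdot E_{l-1}$ by Proposition \ref{key}(a). Hence $E$ is finitely generated, and Hilbert's theorem applies.

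For the second part, write $V \cong F/N$ as in the definition. The space $\Phi(M(s))$ has a basis consisting of the $R_\alpha$-orbits of morphisms $[s] \to D_\alpha$, as $\alpha$ varies. To give such an orbit is to give a row for each element of $[s]$, together with a monomial recording the rows and colors of the remaining boxes. The ring $A$ acts by multiplying this monomial. So $\Phi(F)$ is a free module over the domain $A$, and $\Delta$ acts injectively on it and on its submodule $\Phi(N)$. Together with Corollary \ref{onto}, this gives
\[
c_{\mu + (1^d)}(F) = c_\mu(F), \qquad c_{\mu + (1^d)}(N) = c_\mu(N)
\]
whenever $\mu_d \geq m$. Subtracting the second equation from the first finishes the proof.
\end{proof}

\end{document}
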